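# Trap symmetry selects the universality class of a turbulent Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the scaling exponents of the direct cascade in a harmonically trapped three-dimensional Bose gas, within a kinetic model in which excited atoms interact through the condensate. The exponents depend only on the number $r$ of rationally independent trap frequencies: $\beta=-1/(2r+4)$, with $\alpha=5\beta$ in three dimensions and $\alpha=4\beta$ in absorption images. We prove this for every initial state with a condensate and finite, nonzero excitation energy. We also construct a self-similar profile and determine its angular dependence. A generic axially symmetric trap gives projected exponents $\alpha=-1/2$, $\beta=-1/8$ and a persistent momentum anisotropy of $4/3$, independent of the aspect ratio.

## I. Introduction

An isolated quantum gas can forget its initial state long before it thermalizes. Near a non-thermal fixed point, its momentum distribution is expected to obey [1]

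$$
n(\mathbf k,t)=(t/t_0)^{\alpha}F\big[(t/t_0)^{\beta}\mathbf k\big].\tag{1}
$$

García-Orozco *et al.* [2] observed this behavior in a turbulent, cigar-shaped condensate, with $\alpha=-0.50(8)$ and $\beta=-0.2(4)$ in absorption images. They left open the origin of the exponents, the form of $F$, and the theory of anisotropic traps. Later measurements [3], reviewed in Ref. [4], were compared with the prediction $\alpha=-2/3$, $\beta=-1/6$ of homogeneous four-wave turbulence [5]. Reference [3] lists the effect of the trap as an open problem.

The closest rigorous work also concerns a homogeneous gas. Escobedo and Velázquez [6] proposed a quadratic kinetic equation for the cascade in the presence of a condensate. Kierkels and Velázquez [7] constructed its self-similar solutions, which have $\beta=-1/4$. Kinetic theories of trapped gases usually assume that the whole energy shell is filled uniformly [8]. Conserved quantities are known to spoil that assumption, and orbits of large angular momentum miss the condensate altogether [9–11]. To our knowledge, the consequences for dynamical scaling have not been derived.

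Here we show that they change the universality class. A cascade that starts from the condensate can reach only those orbits that cross it. The number of such orbits is governed by

$$
r=\dim_{\mathbb Q}\operatorname{span}_{\mathbb Q}(\omega_1,\omega_2,\omega_3)\in\{1,2,3\},
$$

where $\omega_i$ are the trap frequencies. We obtain

$$
\beta=-\frac1{2r+4},\qquad \alpha_{\rm 3D}=-\frac{5}{2r+4},\qquad \alpha_{\rm 2D}=-\frac{2}{r+2}.\tag{2}
$$

These exponents follow from two-sided bounds on all solutions, without a scaling ansatz.

Section II defines the model, and Sec. III counts the accessible orbits. Section IV proves the bounds and constructs the profile. Anisotropy is treated in Sec. V and absorption images in Sec. VI. Section VII concludes.

## II. Kinetic setup

Set $\hbar=m=1$, $V=\frac12\sum_i\omega_i^2X_i^2$ and $\bar\omega^3=\omega_1\omega_2\omega_3$. A condensate of density $n_0$, with $N_0$ atoms, fills the Thomas–Fermi core $B=\{V<\mu\}$. An excited atom has energy $\varepsilon=p^2/2+U$, measured from $\mu$, where $U=(V-\mu)_+$. The occupation $f(\mathbf X,\mathbf p,t)$ obeys

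$$
\partial_tf+\mathbf p\cdot\nabla_Xf-\nabla U\cdot\nabla_pf=\nu(\mathbf X)(\bar f-f)+C_{12}[f].\tag{3}
$$

The first term on the right describes elastic scattering by irregularities of the turbulent core. Here $\bar f$ is the average over directions of $\mathbf p$, and $\nu$ is positive in $B$ and zero outside. The second term is the standard collision integral with one condensate atom [12], at large occupation:

$$
\int\!\frac{d^3p}{(2\pi)^3}\varphi\,C_{12}=\frac{\gamma n_0}{8\pi^2}\int\! d^3p\,d^3p'\,\delta(\mathbf p\!\cdot\!\mathbf p')\big[f_{\mathbf p}f_{\mathbf p'}-f_{\mathbf p+\mathbf p'}(f_{\mathbf p}+f_{\mathbf p'})\big]\big(\varphi_{\mathbf p+\mathbf p'}-\varphi_{\mathbf p}-\varphi_{\mathbf p'}\big).
$$

The constant is $\gamma=8a^2/\pi$, with $a$ the scattering length.

The model makes four physical assumptions, whose range is discussed in Sec. VI:

1. Occupations are large, so spontaneous scattering is omitted.
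2. The core has a fixed shape, and the exchange mean field is omitted.
3. Collisions that do not involve the condensate are omitted.
4. Orbital motion and elastic scattering are fast compared with $C_{12}$.

By assumption 4, $f$ is at leading order a stationary solution of Eq. (3) without $C_{12}$. Multiplying that equation by $f$ and integrating gives $\int\nu(f-\bar f)^2=0$. Thus $f$ is isotropic in $B$. The remaining condition there, $\mathbf p\cdot\nabla_Xf=0$, makes it a function of $\varepsilon$ alone.

Since $f$ is constant along orbits, $f=f(\varepsilon)$ on the set $\Gamma$ of all orbits that enter $B$. Atoms outside $\Gamma$ never collide, and we disregard them. We do not assume ergodicity on the full energy shell.

Let $\rho(\varepsilon)$ be the density of states of $\Gamma$, and let $g(d\varepsilon)=\rho f\,d\varepsilon$. Integrate Eq. (3) over $\Gamma$ against $\varphi(\varepsilon)$, with $\varphi(0)=0$. The angular integrals replace $d^3p\,d^3p'\,\delta(\mathbf p\cdot\mathbf p')$ by $8\pi^2dx\,dy$, where $x=p^2/2$ and $y=p'^2/2$. Shifting the variable in the loss term gives

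$$
\frac{d}{d\tau}\int\varphi\,dg=\iint\big[\varphi(x+y)+\varphi(|x-y|)-2\varphi(x\vee y)\big]\frac{g(dx)\,g(dy)}{\rho(x)\rho(y)},\tag{4}
$$

where $\tau=\gamma\int_0^tN_0\,dt'$. The symbols $\vee$ and $\wedge$ denote maximum and minimum. For $\rho\propto\sqrt\varepsilon$, this is the equation of Refs. [6,7].

We write $N_e=g((0,\infty))$ for the number of excited atoms and $E=\int\varepsilon\,dg$ for their energy. The total $N=N_0+N_e$ is fixed. All theorems below concern this reduced model.

## III. Out-of-equilibrium distributions on the accessible orbits

Let $P_\varepsilon$ be the probability distribution of $\mathbf q=\mathbf p/\sqrt{2\varepsilon}$ on the energy shell of $\Gamma$. It is supported in $|\mathbf q|\le1$. Throughout, $c$ and $C$ are positive constants that depend only on $\omega_i$ and $\mu$.

**Theorem 1.** *Put $\delta=(r+1)/2$. The density $\rho$ is continuous and satisfies*

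$$
c\sqrt\varepsilon\,(\mu+\varepsilon)^{\delta-1/2}\le\rho(\varepsilon)\le C\sqrt\varepsilon\,(\mu+\varepsilon)^{\delta-1/2}.\tag{5}
$$

*As $\varepsilon\to\infty$, $\rho/\varepsilon^\delta\to\rho_\infty\in(0,\infty)$, and $P_\varepsilon$ converges weakly to a distribution $P$.*

*Proof.* Outside $B$, the motion is harmonic with energy $\mathcal E=\varepsilon+\mu$. A point outside $B$ therefore belongs to $\Gamma$ exactly when its harmonic orbit enters $B$. Write

$$
\omega_iX_i=\sqrt{2\mathcal Eu_i}\,\sin\theta_i,\qquad p_i=\sqrt{2\mathcal Eu_i}\,\cos\theta_i,\qquad \textstyle\sum_iu_i=1 .
$$

The state measure is $\bar\omega^{-3}\mathcal E^2d\mathcal E\,du\,d\theta$. Here $du=du_1du_2$, and $d\theta$ is the normalized measure on the torus $\mathbb T^3$.

By Kronecker's theorem, the closure of an orbit is $\theta+G$, where $G$ is a subtorus of dimension $r$. The core corresponds to the open set

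$$
S=\Big\{\theta:\ \sum_iu_i\sin^2\theta_i<\sigma^2\Big\},\qquad \sigma^2=\mu/\mathcal E .
$$

An orbit enters the core if and only if $\theta\in S+G$. Replacing $V-\mu$ by $U$ inside $B$ then gives

$$
\rho(\varepsilon)=\frac{\mathcal E^2}{\bar\omega^3}\int|S+G|\,du+\frac1{2\pi^2}\int_B\Big[\sqrt{2\varepsilon}-\sqrt{2(\mathcal E-V)}\Big]d^3X.\tag{6}
$$

The last term is $O(\varepsilon^{-1/2})$.

As $\sigma\to0$, $S$ shrinks to the eight points of $Z=\{0,\pi\}^3$. Near each point, after magnification by $1/\sigma$, it tends to the ellipsoid $\sum_iu_i\theta_i^2<1$. The quotient $\mathbb T^3/G$ has dimension $3-r$, so

$$
\sigma^{r-3}|S+G|\to v(u)>0.
$$

The function $v$ is proportional to the volume of the ellipsoid's projection along $G$. For $r=3$, $v=1$.

The set $S$ can be covered by $C(u_1u_2u_3)^{-1/2}$ cubes of side $\sigma$. Each cube contributes at most $C\sigma^{3-r}$ to $|S+G|$. Since $(u_1u_2u_3)^{-1/2}$ is integrable on the simplex, dominated convergence yields

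$$
\rho\sim\rho_\infty\varepsilon^{(r+1)/2},\qquad \rho_\infty=\frac{\mu^{(3-r)/2}}{\bar\omega^3}\int v\,du .\tag{7}
$$

Continuity is immediate for $r=3$. For $r<3$, $S+G$ is a sublevel set of the Lipschitz function $\min_{\theta+G}\sum_iu_i\sin^2\theta_i$. Its gradient can vanish only on the finitely many cosets that pass through critical points of $\sum_iu_i\sin^2\theta_i$. Its level sets thus have measure zero, and $|S+G|$ is continuous in $\sigma$.

The core alone contributes $|B|\sqrt{2\varepsilon}/2\pi^2$ to $\rho$. For $\varepsilon\le\mu$, the whole shell contributes at most $C\sqrt\varepsilon$. Together with Eq. (7), these facts give Eq. (5).

Finally, the fraction of the shell that lies in $B$ tends to zero. The law of $u$ tends to the one with density proportional to $v$. At fixed $u$, the law of $\theta$ is invariant under the group $G+Z$ and concentrates on it. Hence $P$ is the law of

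$$
q_i=\sqrt{u_i}\cos\theta_i,\tag{8}
$$

with $u$ distributed in proportion to $v$ and $\theta$ uniform on $G+Z$. ∎

Consider an axial trap, $\omega_2=\omega_3$, with $\omega_1/\omega_2$ irrational. Then $G=\{\theta_2=\theta_3\}$. The set $S+G$ consists of two strips, around $\theta_2-\theta_3=0$ and $\pi$, of asymptotic half-width $\sigma(u_2^{-1}+u_3^{-1})^{1/2}$. In a spherical trap, it consists of four tubes of cross-section $\pi\sigma^2(u_1u_2u_3)^{-1/2}$. This gives:

| Trap | $r$ | $v(u)$ | $\bar\omega^3\rho$ at large $\varepsilon$ |
|---|---|---|---|
| spherical | 1 | $\frac1\pi(u_1u_2u_3)^{-1/2}$ | $2\mu\,\varepsilon$ |
| axial, irrational ratio | 2 | $\frac2\pi(u_2^{-1}+u_3^{-1})^{1/2}$ | $\frac43\sqrt\mu\,\varepsilon^{3/2}$ |
| independent frequencies | 3 | $1$ | $\frac12\varepsilon^2$ |

Only the last row agrees with the usual ergodic count.

## IV. Universal scaling

In this section $\mu$ is the unit of energy. We use Eq. (5), the limit (7), and $1\le\delta\le2$. The use of concave test functions follows Refs. [6,7].

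Taking $\varphi=\varepsilon\wedge z$ in Eq. (4) gives

$$
\partial_\tau\int(\varepsilon\wedge z)\,dg=-J(z),\qquad J(z)=\iint\big(x\wedge y-|x\vee y-z|\big)_+\frac{g(dx)\,g(dy)}{\rho(x)\rho(y)}.\tag{9}
$$

By a *solution* we mean a family $g_\tau$ of finite measures on $(0,\infty)$ that has constant energy and obeys the time-integrated form of Eq. (9) for every $z>0$. Dividing by $z$ and letting $z\to0$ shows that $N_e$ never increases.

Solutions exist for all data with finite $N_e$ and $E$. To see this, restrict Eq. (4) to the lattice $x_j=jh$ and to pairs with $x+y\le1/h$. The resulting finite system preserves positivity and energy, and does not increase $N_e$.

For fixed $z$, the kernel of $J$ is continuous and vanishes on the axes and at infinity. The Arzelà–Ascoli theorem therefore gives a limit obeying Eq. (9) as $h\to0$. No energy is lost in the limit, because $J(z)\le CN_e^2z^{-\delta}$ for $z\ge1$.

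### A. Exponents for arbitrary initial states

Define the energy scale

$$
\ell(\tau)=\big[(2\delta+1)E\tau/\rho_\infty^2\big]^{1/(2\delta+1)}.\tag{10}
$$

**Theorem 2.** *Every solution with $0<E<\infty$ satisfies, for large $\tau$,*

$$
cE/\ell\le N_e\le CE/\ell .\tag{11}
$$

*For every $\lambda\ge1$,*

$$
\limsup_{\tau\to\infty}\frac1E\int_{\varepsilon\notin[\ell/\lambda,\,\lambda\ell]}\varepsilon\,dg\le\frac C\lambda .\tag{12}
$$

*The constants do not depend on the initial state.*

*Proof.* Write $M_p=\int\varepsilon^p\,dg$ and $D=\int_0^\infty J(z)z^{-3/2}dz$. Since $\int_0^\infty(\varepsilon\wedge z)z^{-3/2}dz=4\sqrt\varepsilon$, Eq. (9) gives $\dot M_{1/2}=-D/4$.

*Step 1: atoms at low energy force dissipation.* As a function of $z$, the numerator of the kernel in Eq. (9) is a tent of area $(x\wedge y)^2$, supported in $z\le x+y$. Let $I_j=(2^{j-1},2^j]$ and $\rho_j=\sup_{I_j}\rho$. Keeping only pairs in the same interval gives

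$$
D\ge c\sum_j2^{j/2}\,g(I_j)^2/\rho_j^2 .
$$

The Cauchy–Schwarz inequality and Eq. (5) then imply, for $R\ge1$,

$$
g((0,R])^2\le CD\sum_{2^j<2R}\rho_j^2\,2^{-j/2}\le CD\,R^{2\delta-1/2}.\tag{13}
$$

If $\rho=\varepsilon^\delta$, the same bound holds for all $R>0$.

*Step 2: the cascade cannot be slower than $\ell$.* Define $R(\tau)$ by $M_{1/2}=2E/\sqrt R$. Since

$$
M_{1/2}\le\sqrt R\,g((0,R])+E/\sqrt R,
$$

we have $g((0,R])\ge E/R$. Also $\dot R=R^{3/2}D/4E$. Applying Eq. (13) at $R\vee1$ gives

$$
\dot R\ge cE(1+R)^{-2\delta}.
$$

Integration yields $R\ge c\ell$ once $\ell$ is large. Therefore

$$
M_{1/2}(\tau)\le CE\,\ell^{-1/2}.\tag{14}
$$

*Step 3: upper bound on $N_e$.* For $s\in[\tau/2,\tau]$, monotonicity gives $N_e(\tau)\le g_s((0,\ell])+E/\ell$, with $\ell=\ell(\tau)$. By Eqs. (13) and (14),

$$
\frac2\tau\int_{\tau/2}^\tau g_s((0,\ell])^2\,ds\le\frac{C}{\tau}\,\ell^{2\delta-1/2}M_{1/2}(\tau/2)\le\frac{CE^2}{\ell^2}.
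$$

Thus $N_e\le CE/\ell$. In particular, the energy below $\ell/\lambda$ is at most $CE/\lambda$.

*Step 4: the cascade cannot be faster than $\ell$.* The kernel of $J(z)$ vanishes unless $x\vee y>z/2$. Using $\rho\ge c\varepsilon^\delta$ and the area of the tent,

$$
\int_L^{2L}J\,dz\le2\int\frac{y^2g(dy)}{\rho(y)}\int_{x>L/2}\frac{g(dx)}{\rho(x)}\le C\,M_{2-\delta}\,E\,L^{-1-\delta}.\tag{15}
$$

Hölder's inequality gives $M_{2-\delta}\le N_e^{\delta-1}E^{2-\delta}$. By Step 3, this is at most $CE\ell^{1-\delta}$ at large times. Hence

$$
\int_0^\tau M_{2-\delta}\,ds\le C_0+C\ell^{\delta+2},
$$

where only $C_0$ depends on the initial state.

The function $Y(z,\tau)=\int(\varepsilon-z)_+dg$ is nonincreasing in $z$ and obeys $\partial_\tau Y=J$. Averaging over $z\in[L,2L]$ gives

$$
Y(2L,\tau)\le Y(L,0)+CE\,\frac{C_0+\ell^{\delta+2}}{L^{\delta+2}} .
$$

The energy above $4L$ is at most $2Y(2L,\tau)$, and $Y(L,0)\to0$ as $L\to\infty$. Taking $4L=\lambda\ell$ completes the proof of Eq. (12).

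Finally, fix $\lambda$ so that half the energy eventually lies below $\lambda\ell$. Then $N_e\ge E/(2\lambda\ell)$. ∎

If $N_0(0)>0$, then $N_0$ increases to $N$, and $\tau/(\gamma Nt)\to1$. In laboratory time, $\ell$ therefore grows as $t^{1/(r+2)}$.

### B. The self-similar profile

Define the rescaled measure $g^*_\tau$ by

$$
\int\varphi\,dg^*_\tau=\frac{\ell}{E}\int\varphi(\varepsilon/\ell)\,dg_\tau .
$$

Let $J_\Phi$ denote the integral in Eq. (9) with $g=\Phi$ and $\rho=x^\delta$. For $\rho=\rho_\infty\varepsilon^\delta$, Eq. (9) becomes

$$
\frac{\partial}{\partial\ln\ell}\int(x\wedge z)\,dg^*=z\,g^*((z,\infty))-J_{g^*}(z).\tag{16}
$$

Its fixed points of unit energy satisfy

$$
J_\Phi(z)=z\,\Phi((z,\infty))\quad\text{for a.e. }z>0,\qquad\int x\,d\Phi=1.\tag{17}
$$

This equation contains no parameter other than $r$.

**Theorem 3.** *For each $r$, Eq. (17) has a solution of finite mass. It obeys $\Phi((0,R])\le CR^\delta$, and $\int e^{bx}d\Phi<\infty$ for some $b>0$. Moreover, if $g^*_\tau$ converges vaguely on $(0,\infty)$ for a solution with the actual $\rho$, its limit solves Eq. (17).*

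The bound at small $R$ says that the occupation is, on average, no more singular than the Rayleigh–Jeans law $1/x$.

*Proof.* We use a discrete fixed-point method, of a kind familiar in coagulation theory [13]. Take the lattice system above with $\rho=x^\delta$ and weights $\Phi_j$. Add a drift that moves energy from site $j\ge2$ to site $j-1$ at rate $j$.

The flow preserves the simplex $\{\Phi_j\ge0,\ \sum_jx_j\Phi_j=1\}$, so Brouwer's theorem provides a stationary point. Testing it with $x\wedge z$ gives

$$
J_h(z)=\sum_{j\ge2}d_j(z)\Phi_j,\qquad d_j(z)=jx_j\Big[1\wedge\frac z{x_{j-1}}-1\wedge\frac z{x_j}\Big],
$$

where $J_h$ is the truncated $J_\Phi$. Directly, $0\le d_j\le2z\,\mathbf 1_{z<x_j}$, and $d_j=zx_j/x_{j-1}$ for $z\le x_{j-1}$.

The upper bound on $d_j$ gives $D\le4M_{1/2}$. By Eq. (13),

$$
M_{1/2}\le\Phi((0,1])+1\le C\sqrt{M_{1/2}}+1 .
$$

So $M_{1/2}\le C$, and $\Phi((0,R])\le CR^{\delta-1/4}$ for $R\le1$. In particular, the mass is bounded. The formula for $d_j$ and Eq. (15) give, for $L\ge h$,

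$$
L^2\,\Phi((3L,\infty))\le\int_L^{2L}J_h\,dz\le CL^{-1-\delta}.\tag{18}
$$

These bounds are uniform in $h$. A subsequence therefore converges on $(0,\infty)$ without loss of mass or energy.

Integrate the stationary identity against a continuous $\psi(z)$ of compact support in $(0,\infty)$. The collision kernel becomes continuous. It is bounded by $C_\psi(x\wedge y)^{2-\delta}(x\vee y)^{-\delta}$ and vanishes for small $x\vee y$, so it is bounded for $1\le\delta\le2$. Also,

$$
\int\psi\,d_j\,dz=\int_0^{x_j}z\psi\,dz+O(h).
$$

Passing to the limit gives Eq. (17).

Integrating Eq. (17) over $0<z<2R$ gives $R^{2-2\delta}\Phi((R/2,R])^2\le CR^2$. Summing over dyadic intervals proves the bound at small $R$.

For the tail, integrate Eq. (17) against $p(p-1)z^{p-2}$, with integer $p\ge4$:

$$
(p-1)M_p=\iint\frac{(x+y)^p+|x-y|^p-2(x\vee y)^p}{(xy)^\delta}\,\Phi(dx)\Phi(dy).
$$

Expand the numerator for $x\ge y$ and use $y^2(xy)^{-\delta}\le x^{2-2\delta}$. Treating $x\le1$ and $x>1$ separately,

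$$
(p-1)M_p\le2^{p+2}M_0^2+4\sum_{j=2}^p\binom pjM_{p-j}M_{j-2}.
$$

The moments $M_0,\dots,M_3$ are finite by Eq. (18). Let $A_0$ be their maximum. If $M_k\le A_0A^kk!$ for $k<p$, the sum is at most

$$
A_0^2A^{p-2}p!\sum_{j\ge2}\frac1{j(j-1)}=A_0^2A^{p-2}p!\,.
$$

The induction closes for large $A$, and any $b<1/A$ gives a finite exponential moment.

For the last assertion, note that the actual $g^*$ obeys Eq. (16) with $x^\delta$ replaced by $\rho(\ell x)/(\rho_\infty\ell^\delta)$. This function is at least $cx^\delta$ and converges locally uniformly to $x^\delta$.

Integrate the equation against $\psi$ and over a unit interval of $\ln\ell$. Theorem 2 bounds the mass and prevents loss of energy. By Eqs. (13) and (14), the time average of $g^*((0,\eta])^2$ is eventually at most $C\eta^{2\delta-1/2}$. Mass near the origin therefore does not contribute to the limit. The left side tends to zero, which leaves Eq. (17). ∎

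## V. Anisotropy of the excited cloud

The momentum distribution of the excited atoms is a superposition of energy shells. With $k_*=\sqrt{2\ell}$, it is exactly

$$
n(\mathbf k,t)=\frac{2E}{k_*^5}\,F_t\!\left(\frac{\mathbf k}{k_*}\right),\qquad F_t(\boldsymbol\kappa)=\int g^*_\tau(dx)\,x^{-3/2}P_{\ell x}\!\left(\frac{\boldsymbol\kappa}{\sqrt x}\right).\tag{19}
$$

By Theorem 2, the mass of $F_t$ stays between two positive constants, and the probability measures $x\,g^*_\tau(dx)$ are tight on $(0,\infty)$. By Theorem 1, $P_{\ell x}\to P$.

Every sequence of times tending to infinity thus has a subsequence along which $\kappa^2F_t$ converges weakly to $\kappa^2F$, where

$$
F(\boldsymbol\kappa)=\int\Phi(dx)\,x^{-3/2}P(\boldsymbol\kappa/\sqrt x)\tag{20}
$$

for some $\Phi$ of unit energy. Equation (8) gives $\langle q^2\rangle=1/2$, so $\int\kappa^2F=1/2$. The limit is never trivial.

Since $k_*$ grows as $t^{1/(2r+4)}$, Eq. (19) has the exponents $\beta$ and $\alpha_{\rm 3D}$ of Eq. (2). No other pair keeps both the rescaled atom number and the rescaled kinetic energy bounded above and below. The profile of Theorem 3 gives a time-independent $F$ with a finite Gaussian moment, $\int e^{b\kappa^2}F<\infty$.

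The angular structure is explicit. For $|\mathbf q|<1$ and $q_\perp^2=q_2^2+q_3^2$,

$$
P_{\rm spherical}=\frac{1}{2\pi^2q^2\sqrt{1-q^2}},\qquad P_{\rm independent}=\frac4{\pi^2}\sqrt{1-q^2},
$$

$$
P_{\rm axial}=\frac{3}{\pi^3q_\perp}\int_0^{\pi/2}\sqrt{q_\perp^2+(1-q^2)\cos^2\chi}\;d\chi .\tag{21}
$$

In the spherical case, Eq. (8) describes a radial oscillation in a uniformly random direction. For independent frequencies, it describes the projection of the uniform measure on $S^5$.

In the axial case, the table shows that $u_\perp=u_2+u_3$ has density $\frac32\sqrt{u_\perp}$. The transverse motion is linear, with a uniformly random direction. The axial and radial oscillators then fill $S^3$ with weight $\frac32\sqrt{u_\perp}$. Their two momenta are uniform on the unit disk before weighting, and $u_\perp=q_\perp^2+(1-q^2)\cos^2\chi$ with $\chi$ uniform. Averaging the weight over $\chi$ and spreading over the azimuth gives Eq. (21).

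In the axial trap, $\langle u_\perp\rangle=3/5$, so $\langle q_1^2\rangle=1/5$ and $\langle q_2^2\rangle=3/20$. By Eq. (12), all the energy moves to shells on which $P_\varepsilon$ is close to $P$. Hence **every** solution with $0<E<\infty$ and $N_0(0)>0$ satisfies

$$
\lim_{t\to\infty}\frac{\int k_1^2\,n\,d^3k}{\int k_2^2\,n\,d^3k}=\frac43 .\tag{22}
$$

This result does not require $F_t$ to converge. It is independent of the aspect ratio, the interaction strength and the initial state. The cloud never becomes isotropic in the model, although it is isotropic inside the core. A fully ergodic cloud would give the ratio 1.

## VI. Scaling of absorption images

Integrating Eq. (19) along any line of sight gives

$$
n_{\rm 2D}(\mathbf k,t)=\frac{2E}{k_*^4}\,F^{\rm 2D}_t(\mathbf k/k_*),
$$

where $F_t^{\rm 2D}$ is the projection of $F_t$. Thus $\alpha_{\rm 2D}=\alpha_{\rm 3D}-\beta$. Reference [2] obtained this relation for isotropic distributions, but isotropy is not needed. An image taken perpendicular to the symmetry axis also preserves Eq. (22).

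| Class | $\beta$ | $\alpha_{\rm 3D}$ | $\alpha_{\rm 2D}$ | Decay of $N_e$ |
|---|---|---|---|---|
| homogeneous, with condensate [7] | $-1/4$ | $-5/4$ | $-1$ | $t^{-1/2}$ |
| $r=1$ | $-1/6$ | $-5/6$ | $-2/3$ | $t^{-1/3}$ |
| $r=2$ | $-1/8$ | $-5/8$ | $-1/2$ | $t^{-1/4}$ |
| $r=3$ | $-1/10$ | $-1/2$ | $-2/5$ | $t^{-1/5}$ |

In every class $\alpha_{\rm 2D}=4\beta$. The particle-conserving relation $\alpha_{\rm 2D}=2\beta$ proposed in Ref. [2] cannot hold asymptotically in the model. As the energy moves outward, atoms return to the condensate.

The remainder of this section consists of estimates, not theorems.

The model requires $\ell\gg\mu$ and a large typical occupation, $f\sim E/[\ell^2\rho(\ell)]\gg1$. Its late-time laws describe the real gas within this window. Collisions among excited atoms have a rate at most of order $f^2\ell^2\propto\ell^{-2\delta-2}$, compared with the cascade rate $\ell^{-2\delta-1}$. Per passage through the core, $C_{12}$ changes $f$ by a relative amount proportional to $\ell^{-\delta-2}$. The squared deflection by static irregularities is proportional to $\ell^{-2}$. Assumptions 3 and 4 therefore improve as the cascade advances.

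A resonance $\omega_2=j\omega_1$ reduces $r$ only after the corresponding strips in $S+G$ separate. This requires axial energies above roughly $(2j/\pi)^2\mu$. The axial trap of Ref. [2] has a frequency ratio close to 6, so the $r=2$ count applies up to about $15\mu$, whether or not that ratio is exact.

The $r=2$ exponents, $(\alpha_{\rm 2D},\beta)=(-1/2,-1/8)$, lie within the error bars of Ref. [2]. They also match the later value $\alpha=-0.49(5)$ [3], which is more than three standard deviations from $-2/3$. However, the two estimates of $\beta$ in Ref. [3], $-0.25(7)$ and $-0.27(5)$, differ from $-1/8$ by about two and three standard deviations.

The agreement in $\alpha$ should not be read as a confirmation. The scaling range of Ref. [2] has $\varepsilon\lesssim\mu$ and includes the condensate. In addition, for $E\sim N\mu$, a wide window requires $N(\bar\omega/\mu)^3\gg1$, and this number is only about 8 in that experiment. A decisive test would use weaker interactions, exclude the condensate peak, and compare an axial trap with one whose two radial frequencies are split.

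## VII. Conclusion

Within the kinetic model of Sec. II, we have determined the exponents of the direct cascade for every three-dimensional harmonic trap. There are three classes, labeled by the number of rationally independent frequencies. The exponents hold for arbitrary initial states with a condensate and finite, nonzero excitation energy. Each class admits a self-similar profile with an exponential energy tail. A generic axial trap retains the momentum anisotropy $4/3$.

Two limitations remain. The reduction to Eq. (4) rests on the stated physical assumptions and has not been derived from the many-body dynamics. We also have not proved that Eq. (17) has a unique solution, or that $F_t$ converges without passing to subsequences. Neither the exponents (2) nor the ratio (22) depends on that convergence.

## References

[1] A. Piñeiro Orioli, K. Boguslavski, and J. Berges, Phys. Rev. D **92**, 025041 (2015).

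[2] A. D. García-Orozco *et al.*, *Universal dynamics of a turbulent superfluid Bose gas*, Phys. Rev. A **106**, 023314 (2022); arXiv:2107.07421.

[3] M. A. Moreno-Armijos *et al.*, *Observation of relaxation stages in a nonequilibrium closed quantum system: decaying turbulence in a trapped superfluid*, arXiv:2407.11237, including its Supplemental Material.

[4] A. D. García-Orozco, M. A. Moreno-Armijos, S. Sab, A. Fritsch, and V. S. Bagnato, *Universal scaling and relaxation in decaying turbulence of Bose gases*, arXiv:2606.18059.

[5] Y. Zhu, B. Semisalov, G. Krstulovic, and S. Nazarenko, Phys. Rev. E **108**, 064207 (2023).

[6] M. Escobedo and J. J. L. Velázquez, *On the theory of weak turbulence for the nonlinear Schrödinger equation*, Mem. Amer. Math. Soc. **238** (2015).

[7] A. H. M. Kierkels and J. J. L. Velázquez, J. Stat. Phys. **159**, 668 (2015), arXiv:1410.2073; see also arXiv:1511.01292.

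[8] M. J. Bijlsma, E. Zaremba, and H. T. C. Stoof, Phys. Rev. A **62**, 063609 (2000).

[9] M. Fliesser, A. Csordás, R. Graham, and P. Szépfalusy, Phys. Rev. A **56**, 4879 (1997).

[10] T. Papenbrock and G. F. Bertsch, *Nonergodic behavior of interacting bosons in harmonic traps*, arXiv:cond-mat/9807363.

[11] Y. Castin and A. Sinatra, *Coherence time of a Bose-Einstein condensate in an isolated harmonically trapped gas*, arXiv:1803.03168.

[12] E. Zaremba, T. Nikuni, and A. Griffin, J. Low Temp. Phys. **116**, 277 (1999).

[13] N. Fournier and P. Laurençot, Commun. Math. Phys. **256**, 589 (2005).
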